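\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\newcommand{\be}{\begin{eqnarray*}}
\newcommand{\ee}{\end{eqnarray*}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dagger}
\newcommand{\e}{\epsilon}
\newcommand{\ex}{{\rm e}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\vb}{\bar v}

\begin{document}

\centerline{\Large\bf Limits on the non-linear couplings in the}
\medskip
\centerline{\Large\bf effective electromagnetic theory for dielectrics}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}

\small{The effective Lagrangian for light in a dielectric contains a Kerr coupling and an infinite sequence of higher self-interactions whose strengths are not fixed by symmetry. They are here bounded for independent electrons in an arbitrary bounded, periodic potential, with all bands retained. The Kerr coupling must lie in an explicit interval determined by the refractive index, the plasma frequency, the gap and the width of the filled bands. This interval is independent of the size of the sample or its unit cell and shows why the coupling is small. The coefficient of the $r$-th power of the electric field grows at most at the rate $r!/E_c^r$, where $E_c$ is an explicit function of the gap and the width alone. This value of $E_c$ is the best possible.}

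\end{abstract}

Well below its absorption edge, a dielectric with refractive index $n$ can be described by a local Lagrangian for the electromagnetic field alone. For an isotropic and non-magnetic medium Ravndal\cite{Ravndal} proposed the effective theory
\beq
 {\cal L} = {1\over 2}\Big(n^2{\bf E}^2 - {\bf B}^2\Big) + {d_1\over M^2}{\bf E}\cdot\nabla^2{\bf E}
 + {d_2\over M^4}(\nabla^2{\bf E})^2 + {a\over M^4}({\bf E}\cdot{\bf E})^2   \label{Leff}
\eeq
where $M$ is an atomic energy. The dimensionless constants were left to experiment. Measured dispersion gave $-d_1$ between $0.1$ and $1$, while the Kerr effect in glasses gave $a\approx 10^{-6}$. The theory does not explain this large difference. Nor does it say how big the omitted powers of the field are, or how strong the field may be before they take over.

The quadratic part of such a Lagrangian is by now well constrained. Causality restricts the permittivity and permeability\cite{CJSS} and gives sharp bounds on the dispersive coefficients\cite{disp}, while sum rules limit $n$ in terms of the gap\cite{OF}. Much less is known about the interactions. Kuzyk\cite{Kuzyk} obtained limits on the Kerr response of a molecule from sum rules and a three-level ansatz. They increase as the square of the number of electrons and thus say nothing about the response per unit volume of a solid. For crystals there are upper limits on the second-order response involving two or three bands\cite{second}, a two-band scaling law for the Kerr index\cite{SB} and a topological lower bound for certain chains\cite{JSP}. At high orders one has factorial estimates with unspecified constants\cite{Nenciu}. The analogy with the Euler-Heisenberg theory\cite{Dunne,OA} suggests that the true growth is set by Zener tunnelling, whose exponent depends on the complex band structure of the particular material\cite{Zener}.

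Here two results are derived which need no such information and no truncation of the bands. The first is a two-sided bound on $a$. The second extends (\ref{Leff}) to all powers of a constant electric field and determines the fastest growth that its coefficients can have. We are not aware of earlier bounds of either kind for a general band insulator.

We use units with $\hbar=c=1$ and $e^2\approx 4\pi/137$. The medium consists of independent electrons with density $\rho$ and Hamiltonian $H={\bf p}^2/2m+V$. The potential $V$ is real, bounded and periodic, and is held fixed when the field is applied. Its unit cell can be arbitrarily large, as is needed to model a glass. With energies measured from the bottom of the spectrum, we assume only that this spectrum is contained in
\be
 \Sigma=[0,W]\cup[W+M,\infty)
\ee
and that the states in the first interval are the filled ones. From now on $M$ is therefore the gap and $W$ the total width of the filled bands. Together they define the velocity
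\beq
 \vb={\sqrt W+\sqrt{W+M}\over\sqrt{2m}}   \label{vbar}
\eeq

Let $P$ project on the filled states and put $Q=1-P$. Electron-hole excitations are described by periodic operators $X=QXP$. They have the scalar product $\la X,Y\ra=\tau(X^\dg Y)$ and norm $\|X\|$, where $\tau$ is the trace per unit volume. On them act the three symmetric operators
\be
 LX=[H,X],\qquad DX=Q[x,X]P,\qquad \Delta X=Q[v,X]P
\ee
where $v=i[H,x]=p_x/m$. The gap means that $L\ge M$. We also need the interband dipole $\xi=QxP$, for which $[x,P]=\xi-\xi^\dg$. At fixed Bloch momentum all the $X$ appearing below have finite rank, and the commutator with $x$ is a derivative with respect to this momentum.

A constant field $E$ along the $x$-axis adds $Fx$ to $H$, where $F=eE$. It deforms the filled states into the range of $P+T$ with $T=QTP$, and this range must be invariant under $H+Fx$ order by order in $F$. The Hamiltonian then acts on it as $P(H+Fx)P+F\xi^\dg T$, while the condition for invariance is
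\beq
 LT+F\xi+FDT=FT\xi^\dg T   \label{Ric}
\eeq
Writing $T=\sum_{r\ge1}F^rT_r$, we thus have
\beq
 LT_1=-\xi,\qquad LT_{r+1}=-DT_r+\sum_{p+q=r}T_p\xi^\dg T_q   \label{rec}
\eeq
Beyond first order the energy density is ${\cal U}=F\la\xi,T\ra=\sum_{r\ge2}u_rF^r$. This is the usual perturbation theory for an insulator\cite{NG}, and we will see later that it gives the bulk energy of a thick capacitor. The effective Lagrangian for the constant field is
\beq
 {\cal L}={1\over2}E^2-{\cal U}={1\over2}n^2E^2+\sum_{r\ge3}c_rE^r,\qquad c_r=-e^ru_r   \label{Lall}
\eeq
with $c_4=a/M^4$. The odd terms are absent in an isotropic medium. In a crystal, $n$ and $a$ refer to the chosen direction.

We begin with the Kerr coupling. Define $\eta=L^{-1}\xi$, $\zeta=L\xi=-iQvP$ and the moments $\mu_j=\la\xi,L^j\xi\ra$. The recursion gives $T_1=-\eta$, $T_2=L^{-1}D\eta$ and $T_3=L^{-1}(\eta\xi^\dg\eta-DT_2)$. Hence $n^2-1=2e^2\mu_{-1}$ and
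\beq
 {a\over e^4M^4}=\|L^{-1/2}D\eta\|^2-\la L\eta,\eta\eta^\dg\eta\ra   \label{a}
\eeq
Both terms are finite per unit volume and can be estimated separately.

For this we need three identities. They are operator forms of the sum rules used in non-linear optics\cite{AS}. From $[x,H]=iv$ follows at once
\beq
 DL-LD=i\Delta   \label{DL}
\eeq
Since $[x,v]=i/m$ has no interband part, the Leibniz rule gives $D(QvP)=Qv\xi-\xi vP=\Delta\xi$. Thus $DL\xi=-i\Delta\xi$, which together with (\ref{DL}) becomes
\beq
 LD\xi=-2i\Delta\xi   \label{LD}
\eeq
The same rule applied to the diagonal blocks of $v$ gives
\be
 Q[x,QvQ]Q=i\Big({Q\over m}+\xi\zeta^\dg+\zeta\xi^\dg\Big),\qquad
 P[x,PvP]P=i\Big({P\over m}-\xi^\dg\zeta-\zeta^\dg\xi\Big)
\ee
The trace of the last equation is the $f$-sum rule $\mu_1=\rho/2m$. In the commutator of $D$ and $\Delta$ the two mass terms cancel, leaving
\be
 [D,\Delta]X=i(\xi\zeta^\dg+\zeta\xi^\dg)X+iX(\xi^\dg\zeta+\zeta^\dg\xi)
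\ee
Taking the scalar product of (\ref{LD}) with $D\xi$ and averaging with the complex conjugate, we then get the third identity
\beq
 \la D\xi,LD\xi\ra=-i\la\xi,[D,\Delta]\xi\ra=4\,\re\la L\xi,\xi\xi^\dg\xi\ra   \label{sum}
\eeq

The width $W$ now enters through Galilean invariance. For real $\gamma$ the operator $\ex^{-i\gamma x}H\ex^{i\gamma x}$ has the same spectrum as $H$, so that
\beq
 H+\gamma v+{\gamma^2\over2m}\ge0   \label{Gal}
\eeq
regardless of how deep the potential is. Any state with mean energy $h$ therefore has a mean velocity at most $\sqrt{2h/m}$ in magnitude. For a normalized $X$ the electron has mean energy $h'=\tau(X^\dg HX)\ge W+M$ and the hole has $h=\tau(XHX^\dg)\le W$, with $h'-h=\la X,LX\ra$. It follows that
\be
 |\la X,\Delta X\ra|\le\sqrt{2\over m}\big(\sqrt{h'}+\sqrt h\big)
 =\sqrt{2\over m}\,{\la X,LX\ra\over\sqrt{h'}-\sqrt h}\le{2\vb\over M}\la X,LX\ra
\ee
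The operator $L^{-1/2}\Delta L^{-1/2}$ thus has norm at most $2\vb/M$.

The quartic expressions are controlled by the singular value decomposition $X=\sum_is_i|c_i\ra\la f_i|$ at each Bloch momentum. Here the $|c_i\ra$ are orthonormal empty states with mean energies $h_i'$ and the $|f_i\ra$ orthonormal filled states with mean energies $h_i$. With $\omega_i=h_i'-h_i\ge M$ one finds
\beq
 \la c_i|LX|f_i\ra=s_i\omega_i,\quad \la LX,X\ra=\sum s_i^2\omega_i,\quad \la LX,XX^\dg X\ra=\sum s_i^4\omega_i   \label{svd}
\eeq
where the sums include the momentum integration. Restrict (\ref{Gal}) to one pair $|c\ra,|f\ra$. Averaging it with the inequality obtained by reversing the signs of both $\gamma$ and $|f\ra$ removes the diagonal elements of $v$. The determinant of the remaining matrix gives $\gamma^2|\la c|v|f\ra|^2\le(h'+\gamma^2/2m)(h+\gamma^2/2m)$. Optimizing over $\gamma$, we obtain
\be
 |\la c|v|f\ra|\le{\sqrt{h'}+\sqrt h\over\sqrt{2m}}
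\ee
For $X=\xi$ the left-hand side equals $s\omega$. Every singular value of $\xi$ therefore satisfies
\beq
 s^2\omega\le{1\over2m}\,{\sqrt{h'}+\sqrt h\over\sqrt{h'}-\sqrt h}\le{\vb^2\over M}   \label{sv}
\eeq
and in particular $s\le\vb/M$. For $X=\eta$ the first relation in (\ref{svd}) then gives $s\omega=\la c|\xi|f\ra\le\vb/M$, or $s\le\vb/M^2$. Consequently
\beq
 0\le\la L\eta,\eta\eta^\dg\eta\ra\le{\vb^2\over M^4}\,\mu_{-1}   \label{two}
\eeq
In the same way (\ref{sum}) and (\ref{sv}) give $\|L^{1/2}D\xi\|^2\le4\vb^2\mu_0/M$. Applying (\ref{DL}) to $\eta$, we can write
\be
 L^{-1/2}D\eta=L^{-2}\big(L^{1/2}D\xi\big)-iL^{-1}\big(L^{-1/2}\Delta L^{-1/2}\big)L^{1/2}\eta
\ee
so that
\beq
 \|L^{-1/2}D\eta\|\le{2\vb\over M^2}\Big(\sqrt{\mu_0/M}+\sqrt{\mu_{-1}}\Big)   \label{one}
\eeq
Finally, the Schwarz inequality gives $\mu_0\le\sqrt{\mu_1\mu_{-1}}=\Omega\mu_{-1}$. Here $\Omega=\omega_p/\sqrt{n^2-1}$ is a mean excitation energy and $\omega_p=\sqrt{e^2\rho/m}$ is the plasma frequency. Inserting (\ref{two}) and (\ref{one}) in (\ref{a}), we arrive at our first result,
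\beq
 -{1\over2}\;\le\;{a\over e^2\vb^2(n^2-1)}\;\le\;2\Big(1+\sqrt{\Omega/M}\Big)^2   \label{Kerr}
\eeq
It holds for every direction of the field and contains no reference to the unit cell.

The natural unit for $a$ is thus not one, but $e^2\vb^2(n^2-1)$. As an illustration take $M=9$\,eV, $W=25$\,eV, $\omega_p=22$\,eV and $n^2=2.1$, which are representative of the valence electrons in silica. Then $\vb^2\approx1.1\times10^{-4}$ and (\ref{Kerr}) becomes $-6\times10^{-6}\le a\le1.5\times10^{-4}$. About four of the six orders of magnitude in the fitted value $a\approx10^{-6}$ are therefore forced by the electrons being slow and weakly coupled to light.

A check is provided by a chain with a narrow gap. It is described by the two-band Hamiltonian $\vb k\sigma_3+M\sigma_1/2$, for which $L=(M^2+4\vb^2k^2)^{1/2}$, $\xi=M\vb/L^2$ and $D=i\partial_k$. The two terms in (\ref{a}) are then $96/35$ and $64/105$ in units of $\vb^2\mu_{-1}/M^4$. The ratio in (\ref{Kerr}) becomes $16/15$, as also follows from the Euler-Heisenberg Lagrangian in one space dimension. Since $\Omega^2=3M^2/2$ in this case, our upper limit is $8.9$. It is thus approached to within a factor of nine.

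We now turn to the higher couplings. Let $\kappa(z)$ be the continuous function of the complex energy $z$ which vanishes on $\Sigma$, is positive and harmonic elsewhere and differs from $\re\sqrt{-2mz}$ by a bounded amount. This is the Martin function of $\Sigma$\cite{EL}. It is realized by the one-dimensional Lam\'e potential\cite{Lame}
\beq
 V_L(x)=M\Big[2\,{\rm sn}^2\big(\sqrt{2m(W+M)}\,x,\,q\big)-1\Big],\qquad q^2={M\over W+M}   \label{Lame}
\eeq
whose spectrum is exactly $\Sigma$ and whose Bloch waves at energy $z$ grow or decay like $\ex^{\pm\kappa(z)x}$. Inside the gap one has
\be
 {d\kappa\over dz}=\sqrt{m\over2}\,{z_0-z\over\sqrt{z(z-W)(W+M-z)}}
\ee
with $z_0$ chosen so that $\kappa$ vanishes at both edges. The Thouless formula writes $\kappa(z)$ as the integral of $\ln|1-z/z'|$ over a positive density of states at $z'$ in $\Sigma$. It shows that $\kappa$ increases with $|\im z|$ and is concave along the gap.

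The integral $S$ of $\kappa$ across the gap defines a critical field by $eE_c=2S$. With the substitution $z=(W+M)\,{\rm dn}^2(u,q)$ it can be expressed by the complete elliptic integrals ${\sf K}$ and ${\sf E}$ of modulus $q$. One finds $z_0=(W+M){\sf E}/{\sf K}$ and, after a partial integration,
\beq
 eE_c=2\sqrt{2m}\,(W+M)^{3/2}\left[{2(2-q^2){\sf E}-(1-q^2){\sf K}\over3}-{{\sf E}^2\over{\sf K}}\right]   \label{Ec}
\eeq
Our second result is that every medium of the class considered, with the field normal to any family of lattice planes, has
\beq
 \limsup_{r\to\infty}\left({|c_r|\over r!}\right)^{1/r}\le{1\over E_c}   \label{main}
\eeq
For each $W>0$ and $M>0$ this statement becomes false if $E_c$ is replaced by any larger number. In the derivation $C$ will denote constants which can depend on the material and on fixed auxiliary parameters, but not on $r$, $F$ or the integer $N$ used below.

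We first show that $\kappa$ controls the decay of $G(z)=(H-z)^{-1}$ for any such potential. Explicit decay rates for this class were given in \cite{PGP}. Here we combine the method of Combes and Thomas\cite{CT} with the maximum principle. Let $\psi_1$ and $\psi_2$ be normalized functions supported in two half-spaces a distance $d$ apart along the $x$-axis, and put $g(z)=\la\psi_1|G(z)|\psi_2\ra$. Because $\la v\ra^2\le2\la H\ra/m$, all expectation values of $\ex^{\gamma x}H\ex^{-\gamma x}=H+i\gamma v-\gamma^2/2m$ lie in the parabolic region $\re\sqrt{-2mz}\le|\gamma|$. When $\re\sqrt{-2mz}>1$ we choose $|\gamma|=\re\sqrt{-2mz}-1$. Then $z$ is at least $1/2m$ away from this region and $|g|\le2m\,\ex^{-|\gamma|d}$.

Now consider the domain where $\kappa>\e$. It has a positive distance from $\Sigma$, so there we also have $|g|\le C$ with $C$ independent of $d$. By these two estimates the subharmonic function $\ln|g|+(\kappa-\e)d$ is bounded from above in the domain. On the boundary it is at most $\ln C$. The maximum principle therefore gives
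\beq
 |\la\psi_1|G(z)|\psi_2\ra|\le C\,\ex^{-(\kappa(z)-\e)d}   \label{decay}
\eeq
throughout the domain.

Next we divide the crystal into layers whose thickness $b$ is the spacing of the lattice planes. Let $\theta_j(x)$ have unit slope in layer $j$ and be constant on each side of it. Repeat the recursion (\ref{rec}) for the potential $\phi=\sum_jF_j\theta_j$, using periodic boundary conditions on a large transverse area and the trace per unit area, denoted by tr. The energy of order $r\ge2$ then has the form $\sum\Gamma(j_1,\ldots,j_r)F_{j_1}\cdots F_{j_r}$. Both $P$ and $L^{-1}$ are contour integrals of resolvents and have exponentially decaying kernels. Each $\theta_j$ enters only through commutators with such operators, and these commutators are exponentially localized near layer $j$. Thus $\Gamma$ decays exponentially with the spread of its indices, and it is invariant under a common shift of them. Since $\sum_j[\theta_j,X]=[x,X]$, its sum with one index fixed is $bu_r$. This identifies ${\cal U}$ as the energy density inside a thick capacitor.

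Sorting the terms according to their spread, we obtain
\beq
 bu_r=\sum_{N=1}^\infty Y_{N,r}   \label{cluster}
\eeq
where $Y_{N,r}$ is the sum of those $\Gamma$ whose smallest index is $1$ and largest is $N$. The series $Y_N(F)=\sum_rY_{N,r}F^r$ is the part of the energy of an $N$-layer capacitor that involves both end layers. For fixed $N$ the potential is bounded and this series converges near $F=0$. Any finite number of terms in (\ref{cluster}) thus contributes at most $C^r$, and we can take $N$ to be large.

Put $\phi=F(\lambda\theta_1+\theta_2+\cdots+\theta_{N-1}+\lambda'\theta_N)$ with $\lambda$ and $\lambda'$ between $0$ and $1$. The additive constants are at our disposal. We let $\theta_1$ vanish to the right of its layer and $\theta_N$ to the left of its layer, and arrange that $\phi=Fx$ in the inner layers with $x=0$ at the centre. Integrating the second variation of the ground state energy gives
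\beq
 Y_N(F)=F^2\int_0^1\!d\lambda\int_0^1\!d\lambda'\oint{dz\over2\pi i}\,{\rm tr}\big(\theta_1G_\phi\theta_NG_\phi\big)   \label{Y}
\eeq
where $G_\phi=(H+\phi-z)^{-1}$. This is ordinary perturbation theory when the $\theta_j$ are cut off far away, and the exponential decay allows the cut-off to be removed on both sides. The contour is a rectangle around $[0,W]$ with its right side through the middle of the gap. We take the other three sides so far out that $\kappa\ge S/M$ within a distance $M/2$ from them.

Fix $M'<M$ and allow $F$ to be complex with $|F|\le M'/Nb$. Then $|\phi|\le M'/2$, so $G_\phi$ is analytic in $F$ with operator norm at most $2/(M-M')$. The local energy $z-\phi(x)$ stays in a fixed compact set away from $\Sigma$. We choose $4\e$ smaller than both $S/M$ and the minimum of $\kappa$ on this set. Let $\Pi_s$ project on the slab $|x-s|<1/2$ and write $\|X\|_2^2={\rm tr}X^\dg X$. The free resolvent kernel is square integrable in three dimensions, and hence $\|G_\phi\Pi_s\|_2\le C$. For large $N$ we will show that
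\beq
 \|\Pi_tG_\phi\Pi_s\|_2\le C\exp\Big(-\Big|\int_s^t\big[\kappa(z-\phi(x))-3\e\big]dx\Big|\Big)   \label{WKB}
\eeq

For this purpose introduce points $x_j=t+j\ell$ and local energies $z_j=z-\phi(x_j)$. Let $w_j$ be the norm $\|\cdot\|_2$ of the part of $G_\phi\Pi_s$ in $|x-x_j|<1$. If $|x_j-s|>\ell+2$, any $\psi$ in the range of $G_\phi\Pi_s$ satisfies $(H+\phi-z)\psi=0$ for $|x-x_j|<\ell+1$. Take a smooth $\chi$ which falls from one to zero as $|x-x_j|$ goes from $\ell-1/2$ to $\ell+1/2$. Then
\be
 \chi\psi=(H+B-z_j)^{-1}[H,\chi]\psi
\ee
where $B=\phi-\phi(x_j)$ on the support of $\chi$ and $B=0$ elsewhere. This resolvent differs from $G(z_j)$ by at most $C|F|\ell$. The interior gradient estimate for solutions bounds $[H,\chi]\psi$ by the norms of $\psi$ in $|x-x_{j\pm1}|<1$. Using (\ref{decay}) and summing over a basis of sources, we get
\be
 w_j\le C\Big(\ex^{-(\kappa(z_j)-\e)\ell}+|F|\ell\Big)\max(w_{j-1},w_{j+1})
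\ee
with $C$ independent of $\ell$. Choosing first $\ell$ and then $N$ large makes the prefactor smaller than $\ex^{-(\kappa(z_j)-2\e)\ell}$. Now start at $j=0$ and step repeatedly to the neighbour with the larger $w_j$. If this goes on forever, then $w_0=0$ because the $w_j$ are bounded. Otherwise we come within $\ell+2$ of $s$ after having visited every point in between. The exponents collected on the way contain a Riemann sum for the integral in (\ref{WKB}), with an error below $\e$ per unit length when $N$ is large. This proves the estimate.

Over the inner layers the argument $z-Fx$ runs through a straight segment centred at $z$ and shorter than $M$. The mean of $\kappa$ on this segment is at least $S/M$. On the three distant sides of the contour this holds by construction. On the right side we project the segment on the real axis, which can only lower $\kappa$. The projection is an interval centred in the gap, and the mean of a concave function over such an interval is at least its mean $S/M$ over the whole gap.

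We can now insert slabs in the trace (\ref{Y}) and use (\ref{WKB}) for both resolvents. Each of them crosses all the inner layers, and the sums over the slabs outside are geometric. Hence $|Y_N(F)|\le C\ex^{-2(S/M-3\e)Nb}$, and Cauchy's estimate on the circle $|F|=M'/Nb$ gives
\be
 |Y_{N,r}|\le C\Big({Nb\over M'}\Big)^r\ex^{-2(S/M-3\e)Nb}\le C\,{r!\over(\sigma M')^r}\,\ex^{-2\e Nb}
\ee
where $\sigma=2(S/M-4\e)$ and we used $(\sigma Nb)^r\le r!\,\ex^{\sigma Nb}$. The sum (\ref{cluster}) is therefore at most $Cr!/(\sigma M')^r$. Since $\sigma M'$ can be taken arbitrarily close to $2S=eE_c$, we have established (\ref{main}).

It remains to show that the constant cannot be improved. We do this first for the Lam\'e chain (\ref{Lame}), leaving out the trivial spin factor. It has a single filled band with energy ${\cal E}_0(k)$ and a normalized Bloch vector $f(k)$, which can be chosen analytic near the real axis with $\ex^{ikx}f$ periodic in $k$. Letting $\xi$ and $T_r$ act on $f$, we regard them as vectors orthogonal to $f$ at each $k$. Then $\xi^\dg T$ is a number and $D=iQ\partial_k-{\cal A}$ with ${\cal A}=if^\dg\partial_kf$. We write $|T_r(k)|$ for the length of the vector and define
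\be
 t_r=1+\|T_r\|,\qquad y=\limsup_{r\to\infty}(t_r/r!)^{1/r}
\ee
It will be shown that $y\ge1/S$, and then that the energy coefficients grow at least at the rate $y/2$.

We need a crude estimate of the kind found in \cite{Nenciu}. The recursion (\ref{rec}) continues analytically to a strip $|\im k|<\delta$. Let $A_r$ be the supremum of $(\delta-|\im k|)^r|T_r(k)|/r!$ there. Cauchy's estimate for the derivative gives $A_{r+1}\le C(A_r+\sum_{p+q=r}A_pA_q)$ and hence $A_r\le C^r$. Thus $|T_r(k)|\le C^rr!$ for $|\im k|\le\delta/2$, and $y$ is finite. It also follows that the Fourier components in $k$ of order higher than $Cr\ln(r+1)$ contribute less than one to $T_r$ and to its derivative. Estimating the remaining components by their number and their highest order, we find on the real axis
\beq
 \|DT_r\|\le Cr\ln(r+1)\,t_r,\qquad |T_r(k)|^2\le Cr\ln(r+1)\,t_r^2   \label{Bern}
\eeq

Suppose now that $y<1/S$. By (\ref{Bern}) and the three-lines theorem there is then an $S'>S$ such that $|T_r(k)|\le Cr!/S'^r$ in some narrower strip. For small $F>0$ let $T$ be the series truncated after order $N$, the integer part of $S'/F$. It fails to satisfy (\ref{Ric}) only by $F^{N+1}DT_N$ and by the quadratic terms with $p+q\ge N$. The numbers $r!(F/S')^r$ decrease up to $r=N$ and $p!(N-p)!\le N!$, so the error is at most $CF^{-3}\ex^{-S'/F}$. Put ${\cal E}(k)={\cal E}_0+F{\cal A}+F\xi^\dg T$. Its mean $\bar{\cal E}$ over the Brillouin zone is real because the $u_r$ are. Then
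\be
 \psi(x)=\int dk\;\ex^{ikx}\exp\Big({i\over F}\int_0^k({\cal E}-\bar{\cal E})dk'\Big)(f+T)
\ee
has a periodic integrand, and its norm stays away from zero as $F\to0$. Since $x$ acts as $i\partial_k$, it solves $(H+Fx-\bar{\cal E})\psi=0$ up to an error of the same size.

The integrand is analytic and at most $\ex^{C/F}$ in a fixed strip. For a large enough constant $R$, the function $\psi$ is therefore as small as this error near $x=-R/F$, and by the differential equation so is its derivative. Integrate the equation from there towards the right, until the local energy $\bar{\cal E}-Fx$ has fallen to $-\e$. On a long block of fixed length $\ell$ the transfer matrix tends to that of the periodic problem as $F\to0$. Its norm is thus at most $\ex^{(\kappa+\e')\ell}$, where $\e'$ can be made arbitrarily small. Since $\kappa$ vanishes in the bands, the total amplification is at most
\be
 C\exp\Big[{1\over F}\Big(S+\int_{-\e}^0\kappa\,dz+C\e'\Big)\Big]
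\ee
For small $\e$ and $\e'$ the exponent is below $S'/F$, so $\psi$ and its derivative are exponentially small over this whole range. In the region where the local energy is below $-\e/2$ we have $H+Fx-\bar{\cal E}\ge\e/2$. Applying this inequality to $\psi$ times a smooth cut-off shows that $\psi$ is exponentially small there too. Its norm then tends to zero, which is a contradiction. Hence $y\ge1/S$.

To pass from the states to the energy we use the variational principle
\be
 J[T]=\int{dk\over2\pi}\,{{\cal N}\over1+T^\dg T},\qquad {\cal N}=T^\dg LT+F\,\re\big(2\xi^\dg T+T^\dg DT\big)
\ee
This is the expectation value of $H+iF\partial_k$ in the normalized vector along $f+T$, less its value at $T=0$. It is stationary at the solution of (\ref{Ric}), where it equals ${\cal U}$. Inserting $\tilde T=\sum_{r<N}F^rT_r$ therefore gives ${\cal U}+F^{2N}\la T_N,LT_N\ra$ up to higher orders. For this trial function ${\cal N}$ is a polynomial in $F$ of degree below $2N$. Consequently
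\beq
 -u_{2N}=\la T_N,LT_N\ra+\oint{dF\over2\pi iF^{2N+1}}\int{dk\over2\pi}\,{{\cal N}\,\tilde T^\dg\tilde T\over1+\tilde T^\dg\tilde T}   \label{Wig}
\eeq
where the adjoint and the real part act only on the coefficients of the polynomials in $F$. The first term is at least $M(t_N-1)^2$. We will see that it dominates for infinitely many $N$.

Take $1<\beta\le1.1$. The sequence $t_r(\beta/y)^r/r!$ is unbounded, and we let $N$ run through the orders at which it exceeds all its earlier values. For large $N$ we then have $t_N\ge N!(y/\beta)^N$, while $t_r\le Cr!(\beta y)^r$ for all $r$. Define a radius $\varrho$ by $t_N\varrho^N=1/N$. By Stirling's formula $N\varrho y$ lies between $\ex/\beta-o(1)$ and $\ex\beta$, where $\ex=2.718\ldots$ For $r\le N/2$ this gives $t_r\varrho^r\le C\sqrt r\,(\beta^2r/N)^r$. For $N/2<r\le N$ the choice of $N$ gives
\be
 t_r\varrho^r\le{1\over N}\Big({2\beta\over N\varrho y}\Big)^{N-r}\le{(0.9)^{N-r}\over N}
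\ee
Adding the two ranges, we have $\sum_{r\le N}t_r\varrho^r\le C/N$.

In the disc $|F|\le\varrho$ it now follows from (\ref{Bern}) that $\|\tilde T\|\le C/N$, $\|D\tilde T\|\le C\ln N$ and $|\tilde T^\dg\tilde T|\le C\ln N/N$. The recursion (\ref{rec}) then gives $\|L\tilde T\|\le C\ln N/N$, so that $\int|{\cal N}|dk\le C\ln N/N^2$. Evaluated on the circle $|F|=\varrho$, the second term in (\ref{Wig}) is therefore at most
\be
 C\varrho^{-2N}{\ln^2N\over N^3}=Ct_N^2\,{\ln^2N\over N}
\ee
and is negligible compared with the first. Since $(N!)^2\ge(2N)!/4^N$, we conclude that
\be
 -u_{2N}\ge{M\over2}\,t_N^2\ge{M\over2}\,(2N)!\Big({y\over2\beta}\Big)^{2N}
\ee
for infinitely many $N$. Letting $\beta\to1$ shows that the Lam\'e chain gives equality in (\ref{main}).

A three-dimensional example is obtained from a Lam\'e chain with width $W-\e$ and gap $M+\e$. Add a periodic array of deep wells in the two transverse directions, whose lowest band starts at zero, is narrower than $\e$ and lies more than $W+M$ below the next. The full spectrum is then in $\Sigma$. The solution of (\ref{Ric}) is that of the chain times the projector on the lowest transverse band, so all the $u_r$ are multiplied by one common density. As $\e\to0$ their growth rate approaches the limit in (\ref{main}). No field larger than (\ref{Ec}) can therefore be used there.

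The critical field has a simple lower limit. The difference
\be
 \kappa(w^2)-\sqrt{2m}\;\re\sqrt{(w-\sqrt W)(\sqrt{W+M}-w)}
\ee
is bounded and harmonic in the $w$-plane cut along the real axis outside the interval between the two branch points. It is non-negative on the cuts and hence everywhere. Integration over $z=w^2$ across the gap gives
\beq
 eE_c\ge{\pi M^2\over4\vb}   \label{Schw}
\eeq
The right-hand side is the constant in Schwinger's exponent for pair creation\cite{Dunne} with threshold $M$ and with $\vb$ in place of the velocity of light. It is approached by (\ref{Ec}) when $M\ll W$. In the opposite limit (\ref{Ec}) tends to $(4/3)\sqrt{2m}\,M^{3/2}$, which is familiar from the field ionization of an atom. By (\ref{main}) the terms of the effective Lagrangian get as small as $C\exp(-E'/E)$ in a weak field, for any $E'<E_c$. With the numbers used above, (\ref{Schw}) gives $E_c\ge3\times10^{10}$\,V/m.

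Compared with the counting behind (\ref{Leff}), there are thus two scales in the problem and not one. Frequencies are measured against the gap $M$, but fields against $M^2/e\vb$, which is about three hundred times larger than $M^2$. The bound (\ref{Kerr}) shows this for the first interaction and (\ref{main}) for the distant ones. The numerical factors in (\ref{Kerr}) are not claimed to be optimal. The rate in (\ref{main}) is optimal, but the prefactor depends on the material, and the media which approach the limit are anisotropic.

Excitons, local field corrections and the motion of the ions lie outside the model used here, so the bounds do not cover the orientational Kerr effect in liquids. The inequality (\ref{Gal}) has a counterpart for interacting electrons. Whether it leads to limits on the couplings per unit volume in that case remains an open question.

\end{document}
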